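\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
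\DeclareMathOperator{\tr}{tr}

\title{From algebraic quantum groupoids back to quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum groupoids were introduced to describe symmetries of non-integral dimension, which seemed to lie beyond the reach of quantum groups. We show that their base can be removed again: a restricted infinite tensor power of any partial compact quantum group over a countable set, and of many non-compact quantum groupoids, covers an algebraic quantum group in the sense of Van Daele. As a consequence, every countably generated rigid $C^*$-tensor category consists of equivariant bundles for an amenable and coamenable quantum group. The indices between compact open subgroups of algebraic quantum groups are exactly the Jones indices. Finally, every irreducible subfactor of finite index is, after tensoring with a factor, an intermediate inclusion of an irreducible inclusion of depth two.
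\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One of the main reasons for passing from quantum groups to quantum groupoids is arithmetic. Finite-dimensional Hopf algebras obey Lagrange's theorem \cite{Sk}, whereas the index of an irreducible subfactor can be any number in the set
\[
\mathcal J=\{4\cos^2(\pi/n): n\ge 3\}\cup[4,\infty),
\]
see \cite{Jo}, \cite{Po}. The remedy of Hayashi \cite{Ha} and of B\"ohm, Nill and Szlach\'anyi \cite{BNS} was to replace the scalars by a base algebra.

With a base at hand, every rigid $C^*$-tensor category becomes a category of representations \cite{Ha}, \cite{DCT}. Every subfactor of finite index and finite depth becomes an intermediate subfactor of a \emph{reducible} inclusion of depth two, whose relative commutant is the base \cite{NV}. Moreover, Van Daele's duality of algebraic quantum groups \cite{VD} extends to quantum groupoids, as Timmermann showed in \cite{Ti}. Quantum groups correspond to the \emph{irreducible} regular inclusions of depth two \cite{EN}, and so appear to form a small part of this picture.

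In this article, we show that they capture all of these categories and subfactors. Recall that the compact open subgroups of an algebraic quantum group are modelled by its group-like projections \cite{LVD}. Our results are the following.
\begin{enumerate}
\item Let $A$ be an algebraic quantum groupoid over a countable set that has a group-like projection at each point. Then a restricted infinite tensor power of $A$ covers an algebraic quantum group, with an amenable group of deck transformations (Theorem \ref{thm:main}).
\item Every rigid $C^*$-tensor category with simple unit and countably many irreducible objects embeds fully into the category of equivariant bundles of an \emph{amenable and coamenable} algebraic quantum group (Theorem \ref{thm:categories}). The category need not be amenable.
\item The ratios $\phi(p)/\phi(q)$, where $q\le p$ are group-like projections in an algebraic quantum group with left integral $\phi$, are exactly the numbers in $\mathcal J$ (Theorem \ref{thm:index}).
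\item Let $N\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors that has finite index or, more generally, is quasi-regular. After tensoring with a factor, it lies between a factor $\cS$ and the fixed point algebra of a minimal integrable action of an algebraic quantum group on $\cS$. If $M$ is hyperfinite, then $\cS$ is injective (Theorem \ref{thm:subfactors}).
\end{enumerate}
For example, there is an amenable quantum group with two compact open subgroups whose relative position is that of the Haagerup subfactor.

\medskip

Let us describe the closest earlier work. Arano and Vaes attach a rigid $C^*$-tensor category to a totally disconnected group with a compact open subgroup \cite{AV}. Rollier and Vaes do so for quantum automorphism groups of locally finite graphs \cite{RV}, and Rollier reconstructs algebraic quantum groups from suitable concrete categories of bimodules \cite{Ro}. Banica \cite{Ba} and Tarrago and Wahl \cite{TW} realise free compositions of subfactor planar algebras by compact quantum groups. To our knowledge, it was not known that every category and every subfactor can be reached. Our construction involves no free products, which is why it yields amenable and coamenable quantum groups.

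\medskip

Our starting point is a classical observation. If a group acts on a groupoid by automorphisms, simply transitively on the units, then the quotient is a group. To use it, we have to solve two problems.

The first is that the base of a quantum groupoid is not central, so that one cannot argue with points. This turns out to be harmless, because the canonical maps and the integral descend to the quotient.

The second is that the required symmetries usually do not exist. The points of the base have dimensions, for example $1$ and the golden ratio, and no symmetry of a finite quantum groupoid exchanges points of different dimension. We therefore take infinitely many copies of the quantum groupoid. A point of the new base is a colouring of the copies by points of the old base. If each colour occurs infinitely often, then a permutation of the copies can change the colour of just one of them, as in Hilbert's hotel. Such a permutation multiplies all dimensions by a constant, and this is how the irrational numbers are absorbed. We show that the permutations can be chosen to form an amenable group that acts simply transitively.

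\medskip

In Section \ref{sec:groupoids}, we fix the notion of quantum groupoid and form restricted tensor powers. For $C^*$-algebras and for quantum groups, such products appear in \cite{Bl} and \cite{Fi}.

In Section \ref{sec:main}, we construct the quotient and the group of permutations, and prove (1).

In Section \ref{sec:categories}, we apply the construction to the quantum groupoids of Hayashi and of De Commer and Timmermann, and prove (2).

In Section \ref{sec:subfactors}, we turn to indices and subfactors, and prove (3) and (4).

\medskip

Some questions remain. Our method needs a discrete base and does not apply to all the quantum groupoids of \cite{Ti}. It also needs group-like projections, and we do not know whether these exist even in every algebraic quantum group. Finally, we do not know whether the group of permutations can be chosen finitely generated and amenable.

\subsubsection*{Preliminaries}

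All algebras are complex, inner products are linear in the second variable, and $\iota$ denotes identity maps. We write $M(A)$ for the multiplier algebra of a non-degenerate algebra $A$. An infinite sum in $M(A)$ is always one in which only finitely many terms survive multiplication by a given element of $A$.

An \emph{algebraic quantum group} is a multiplier Hopf $*$-algebra $(B,\Delta)$ with a positive left integral $\phi$ \cite{VD}. We denote its counit, antipode and right integral by $\eps$, $S$ and $\psi=\phi\circ S$. By \cite{KVD}, $B$ acts boundedly on the GNS space $L^2(B)$ of $\phi$ and generates a locally compact quantum group $L^\infty(B)$ in the sense of \cite{KV}. Its multiplicative unitary is given by $W^*(a\oo b)=\Delta(b)(a\oo1)$, and $\Delta(x)=W^*(1\oo x)W$. We call $B$ \emph{coamenable} if $\eps$ is bounded for the operator norm on $L^2(B)$, and \emph{amenable} if $L^\infty(B)$ has an invariant mean \cite{BT}.

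Rigid $C^*$-tensor categories have direct sums, subobjects, a simple unit $1$, and a countable set $\Irr$ of irreducible objects up to isomorphism. Von Neumann algebras have separable preduals.

\section{Algebraic quantum groupoids over a set}\label{sec:groupoids}

This section introduces the quantum groupoids that we use and their infinite tensor powers.

\subsection{Definition}

We work with the $*$-algebraic quantum groupoids of \cite{Ti} in the case where the base consists of the finitely supported functions on a set and the base weight is the counting measure. As in \cite[Section 5.1]{Ti}, one comultiplication then suffices. Only the following properties will be used.

\begin{definition}\label{def:groupoid}
An \emph{algebraic quantum groupoid} over a countable non-empty set $I$ consists of a non-degenerate $*$-algebra $A$, projections $\lambda_i,\rho_i\in M(A)$ for $i\in I$, a $*$-homomorphism $\Delta\colon A\to M(A\oo A)$ and a functional $\phi$ on $A$, subject to the following conditions.
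\begin{enumerate}
\item The $\lambda_i$ are mutually orthogonal, so are the $\rho_i$, the two families commute, and $A=\bigoplus_{i,j}\lambda_i\rho_jA$.
\item $\Delta(\lambda_i\rho_ja)=(\lambda_i\oo\rho_j)\Delta(a)$ and $(\rho_i\oo1)\Delta(a)=(1\oo\lambda_i)\Delta(a)$.
\item The maps $T_1(a\oo b)=\Delta(a)(1\oo b)$ and $T_2(a\oo b)=(a\oo1)\Delta(b)$ take values in $A\oo A$, satisfy $(T_2\oo\iota)(\iota\oo T_1)=(\iota\oo T_1)(T_2\oo\iota)$, and restrict to bijections
\begin{align*}
T_1&\colon\bigoplus_iA\rho_i\oo\rho_iA\to\bigoplus_i\rho_iA\oo\lambda_iA,\\
T_2&\colon\bigoplus_iA\lambda_i\oo\lambda_iA\to\bigoplus_iA\rho_i\oo A\lambda_i.
\end{align*}
\item $\phi(a^*a)>0$ for $a\neq0$, $\phi(\lambda_ia)=\phi(a\lambda_i)$, and
$(\iota\oo\phi)T_2(b\oo a)=\sum_i\phi(\lambda_ia)\,b\lambda_i$.
\end{enumerate}
\end{definition}

If $I$ is a point, these are the axioms of an algebraic quantum group. In general, (2) implies
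\begin{equation}\label{eq:E}
\Delta(a)=E\Delta(a)=\Delta(a)E,\qquad\text{where } E=\sum_i\rho_i\oo\lambda_i.
\end{equation}

\begin{definition}
A \emph{group-like projection at $i\in I$} is a non-zero projection $p\in\lambda_i\rho_iA$ such that $\Delta(p)(1\oo p)=p\oo p=\Delta(p)(p\oo1)$.
\end{definition}

For the function algebra of a totally disconnected groupoid over $I$, these are the characteristic functions of the compact open subgroups of the isotropy group at $i$. For a partial compact quantum group \cite{DCT}, one can take $p=\lambda_i\rho_i$.

\subsection{Restricted tensor powers}

Let $A$ be an algebraic quantum groupoid over $I$ with a group-like projection $p_i$ at each $i\in I$. For arbitrary numbers $r_j>0$, the functional $a\mapsto\sum_jr_j\phi(\rho_ja\rho_j)$ satisfies condition (4) again. We may and shall therefore assume that $\phi(p_i)=1$ for all $i$.

Let $X$ be a countable set and $c\colon X\to I$ a map, which we call a \emph{colouring}. Denote by $[c]$ the countable set of all colourings that differ from $c$ at only finitely many points. Let $A^c$ be the $*$-algebra spanned by the tensors $\bigotimes_{x\in X}a_x$ with $a_x\in A$ and $a_x=p_{c(x)}$ for almost all $x$. Thus $A^c$ is the inductive limit of the finite tensor powers of $A$, and the connecting maps insert the projections $p_{c(x)}$.

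\begin{lemma}\label{lem:power}
The algebra $A^c$ is an algebraic quantum groupoid over $[c]$, with
\begin{gather*}
\lambda_\chi=\bigotimes_x\lambda_{\chi(x)},\qquad
\rho_\chi=\bigotimes_x\rho_{\chi(x)},\\
\Delta\Big(\bigotimes_xa_x\Big)=\bigotimes_x\Delta(a_x),\qquad
\phi\Big(\bigotimes_xa_x\Big)=\prod_x\phi(a_x).
\end{gather*}
\end{lemma}

\begin{proof}
The algebra $A^c\oo A^c$ is the restricted tensor power of $A\oo A$ with respect to the projections $p_{c(x)}\oo p_{c(x)}$. Multiplication by $\lambda_i$ or $\rho_i$, on either side, fixes $p_i$, and multiplication by $\Delta(p_i)$, on either side, fixes $p_i\oo p_i$. Hence the first three formulas define multipliers, and conditions (1) and (2) hold factor by factor.

The element $p_i\oo p_i$ lies in all four spaces in condition (3) and is fixed by $T_1$ and $T_2$. Therefore the corresponding spaces for $A^c$ are the restricted tensor powers of those for $A$, and the canonical maps of $A^c$ are the tensor powers of $T_1$ and $T_2$. This proves (3).

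Finally, a tensor product of inner products is an inner product, and the two equations in (4) hold factor by factor.
\end{proof}

\section{Removing the base}\label{sec:main}

We first divide a quantum groupoid by a group of automorphisms, and then construct such a group for a suitable tensor power.

\subsection{The quotient by a simply transitive group}

Let $A$ be an algebraic quantum groupoid over a set $J$. Suppose that a group $\Lambda$ acts simply transitively on $J$, and by $*$-automorphisms on $A$, such that
\[
g(\lambda_j)=\lambda_{gj},\quad g(\rho_j)=\rho_{gj},\quad
\Delta\circ g=(g\oo g)\circ\Delta,\quad \phi\circ g=\phi
\]
for all $g\in\Lambda$. Every element of $A$ is supported, on both sides, by finitely many $\lambda_j$, and $\Lambda$ acts freely on $J$. Hence we can define
\[
\pi\colon A\to M(A),\quad \pi(a)=\sum_{g\in\Lambda}g(a),\qquad\text{and}\qquad A/\Lambda:=\pi(A).
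\]

\begin{lemma}\label{lem:pi}
The space $B=A/\Lambda$ is a $*$-subalgebra of $M(A)$. For every $j\in J$:
\begin{enumerate}
\item $\pi$ maps each of $\lambda_jA$, $\rho_jA$, $A\lambda_j$ and $A\rho_j$ bijectively onto $B$, and $\lambda_jB=\lambda_jA$;
\item $\pi(a)\pi(b)=\pi(ab)$ if $a\in A\lambda_j$ and $b\in\lambda_jA$, or if $a\in A\rho_j$ and $b\in\rho_jA$.
\end{enumerate}
The kernel of $\pi$ is spanned by the elements $a-g(a)$.
\end{lemma}

\begin{proof}
We have $\pi(a)^*=\pi(a^*)$ and $\pi(a)\pi(b)=\pi(a\pi(b))$. Since the action on $J$ is free, $\lambda_j\pi(b)=b$ for $b\in\lambda_jA$. This gives injectivity in (1), and it gives (2). Since the action is transitive, every element of $A$ is congruent to an element of $\lambda_jA$ modulo the span of the $a-g(a)$. This gives the rest of (1) and the last assertion. The arguments for the other three spaces are the same.
\end{proof}

In particular, $A=\bigoplus_j\lambda_jB$ consists of one copy of $B$ for each element of $\Lambda$. We say that $A$ \emph{covers} $B$, with group of deck transformations $\Lambda$.

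\begin{proposition}\label{prop:quotient}
The algebra $B=A/\Lambda$ is an algebraic quantum group, with
\[
\Delta_B(\pi(a))=\sum_{g,h\in\Lambda}(g\oo h)\Delta(a)\qquad\text{and}\qquad\phi_B(\pi(a))=\phi(a).
\]
The map $\pi$ sends group-like projections to group-like projections.
\end{proposition}

\begin{proof}
By Definition \ref{def:groupoid} (2), $\Delta(a)$ is supported, on both sides, by finitely many projections $\lambda_i\oo\rho_j$. So the double sum defines an element of $M(A\oo A)$. Both right hand sides vanish on the elements $a-g(a)$, whence $\Delta_B$ and $\phi_B$ are well-defined. Clearly, $\Delta_B$ preserves the involution. For $0\neq a\in\lambda_jA$, we have $\phi_B(\pi(a)^*\pi(a))=\phi(a^*a)>0$. In particular, $B$ is non-degenerate.

We show that $\Delta_B$ is multiplicative. The product $(g\oo h)(E)\cdot(g'\oo h')(E)$ vanishes unless $gj=g'j'$ and $hj=h'j'$ for some $j,j'$. By freeness, this forces $g'=gk$ and $h'=hk$ for some $k\in\Lambda$. Using \eqref{eq:E}, we obtain
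\[
\Delta_B(\pi(a))\Delta_B(\pi(b))=\sum_{g,h,k}(g\oo h)\Delta(a\,k(b))=\Delta_B(\pi(a)\pi(b)).
\]

Next, let $a\in A\rho_j$ and $b\in\rho_jA$. Then
$\Delta(a)(1\oo\pi(b))=\Delta(a)(1\oo\rho_j\pi(b))=T_1(a\oo b)$.
We apply $g\oo h$, which fixes $1\oo\pi(b)$, and sum over $g$ and $h$. This proves the first of the relations
\begin{equation}\label{eq:descend}
\begin{aligned}
\Delta_B(\pi(a))(1\oo\pi(b))&=(\pi\oo\pi)T_1(a\oo b)&&(a\in A\rho_j,\ b\in\rho_jA),\\
(\pi(a)\oo1)\Delta_B(\pi(b))&=(\pi\oo\pi)T_2(a\oo b)&&(a\in A\lambda_j,\ b\in\lambda_jA),
\end{aligned}
\end{equation}
and the second follows in the same way. Hence $\Delta_B$ takes values in $M(B\oo B)$, and its canonical maps take values in $B\oo B$.

Consider any of the four direct sums in Definition \ref{def:groupoid} (3). The diagonal action of $\Lambda$ permutes the summands simply transitively, and $\pi\oo\pi$ maps each summand bijectively onto $B\oo B$. So $\pi\oo\pi$ identifies the space of $\Lambda$-coinvariants with $B\oo B$. The maps $T_1$ and $T_2$ are equivariant bijections and therefore induce bijections of the coinvariants. By \eqref{eq:descend}, these are the canonical maps of $B$.

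For coassociativity, take $a\in A\lambda_i$, $b\in\lambda_iA\rho_j$ and $b'\in\rho_jA$. The images of such triples span $B\oo B\oo B$. Since $T_1(b\oo b')\in\lambda_iA\oo A$ and $T_2(a\oo b)\in A\oo A\rho_j$, we can apply \eqref{eq:descend} twice on each side of the coassociativity relation for $B$, which then follows from that for $A$.

Finally, for $b\in A\lambda_j$ and $a\in\lambda_jA$,
\[
(\iota\oo\phi_B)\big((\pi(b)\oo1)\Delta_B(\pi(a))\big)=\pi\big((\iota\oo\phi)T_2(b\oo a)\big)=\phi_B(\pi(a))\,\pi(b),
\]
so that $\phi_B$ is a left integral. The last assertion follows from Lemma \ref{lem:pi} and \eqref{eq:descend}.
\end{proof}

\begin{remark}
The dual of $B$ arises in the same way from the dual $\hat A=A\cdot\phi$ of \cite{Ti}. Indeed, $\phi_B(\pi(b)\pi(a))=\phi(b\pi(a))$, that is, $(\pi(a)\cdot\phi_B)\circ\pi=\sum_g g(a)\cdot\phi$.
\end{remark}

\subsection{A simply transitive group of permutations}

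Permutations of a set $X$ act on colourings by $g\chi=\chi\circ g^{-1}$. If $X$ is finite and there are at least two colours, this action is never transitive. For infinite $X$, we have the following result.

\begin{proposition}\label{prop:hotel}
Let $I$ be a countable set and $o\in I$. There exist a countably infinite set $X$, a colouring $c\colon X\to I$ that takes the value $o$, and a countable amenable group $\Lambda$ of permutations of $X$ that preserves $[c]$ and acts simply transitively on it.
\end{proposition}

\begin{proof}
Call a triple $(X,c,\Lambda)$ \emph{free} if $\Lambda$ is a countable solvable group of permutations of the countable set $X$ that preserves $[c]$ and acts freely on it. Given a free triple and a colouring $\chi\in[c]$ outside the orbit $\Lambda c$, put
\[
X'=X\times\Z,\qquad
c'(x,n)=\begin{cases}c(x),&n\le0,\\ \chi(x),&n>0,\end{cases}\qquad
\Lambda'=\Big(\bigoplus_{\Z}\Lambda\Big)\rtimes\Z.
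\]
Here the $n$-th copy of $\Lambda$ acts on $X\times\{n\}$, and $\Z$ shifts the second coordinate. The elements of $[c']$ are the sequences $(\chi_n)_{n\in\Z}$ in $[c]$ with $\chi_n=c$ for $n\ll0$ and $\chi_n=\chi$ for $n\gg0$. Hence the solvable group $\Lambda'$ preserves $[c']$.

We claim that $(X',c',\Lambda')$ is free. Suppose that $((g_n)_n,r)\in\Lambda'$ fixes $(\chi_n)_n$. Then the sequence of orbits $(\Lambda\chi_n)_n$ is invariant under the shift by $r$. Its terms equal $\Lambda c$ for $n\ll0$ and $\Lambda\chi\neq\Lambda c$ for $n\gg0$, so that $r=0$. But then $g_n\chi_n=\chi_n$, and hence $g_n=e$, for all $n$.

Identify $X$ with $X\times\{0\}$ and $\Lambda$ with its zeroth copy, and embed $[c]$ equivariantly into $[c']$ by extending colourings by $c'$. Then $c$ becomes $c'$, and $\chi$ becomes a shift of $c'$. Thus $c$ and $\chi$ now lie in the same orbit.

We start with $X_0=\mathbb N$, the constant colouring $c_0=o$ and the trivial group. Repeating the step above, we obtain an increasing sequence of free triples $(X_k,c_k,\Lambda_k)$. Each set $[c_k]$ is countable. So we can arrange, by a diagonal enumeration, that every element of every $[c_k]$ is considered at some stage; if it lies in the distinguished orbit already, we do nothing at that stage.

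Let $X$, $c$ and $\Lambda$ be the unions, where $\Lambda_k$ acts trivially outside $X_k$. Then $[c]=\bigcup_k[c_k]$, and $\Lambda$ acts freely and transitively on it. As an increasing union of solvable groups, $\Lambda$ is amenable.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $A$ be an algebraic quantum groupoid over $I$ with a group-like projection at each point, and let $(X,c,\Lambda)$ be as in Proposition \ref{prop:hotel}. Then the restricted tensor power $A^c$ covers an algebraic quantum group $A^c/\Lambda$, with amenable group of deck transformations $\Lambda$.
\end{theorem}

\begin{proof}
Since $gc\in[c]$ for each $g\in\Lambda$, the formula $g(\bigotimes_xa_x)=\bigotimes_xa_{g^{-1}x}$ defines a $*$-automorphism of $A^c$. By the formulas in Lemma \ref{lem:power}, it preserves $\Delta$ and $\phi$ and maps $\lambda_\chi,\rho_\chi$ to $\lambda_{g\chi},\rho_{g\chi}$. Now apply Proposition \ref{prop:quotient} with $J=[c]$.
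\end{proof}

\begin{example}
Let $H$ be a finite group and $A$ the algebra of finitely supported functions on the groupoid $I\times H\times I$, with $p_i=\lambda_i\rho_i$. Then $A^c/\Lambda$ is the algebra of locally constant, compactly supported functions on the group $H^X\rtimes\Lambda$.
\end{example}

\section{Tensor categories}\label{sec:categories}

We now apply Theorem \ref{thm:main} to the quantum groupoid of a tensor category. We show that the category survives the passage to the quotient, and that the resulting quantum group is amenable and, for suitable choices, coamenable.

\subsection{The quantum group of a fibre functor}\label{sub:fibre}

Consider inner product spaces $V=\bigoplus_{k,l\in I}V_{kl}$ whose rows $V_{k\bullet}$ and columns $V_{\bullet l}$ are finite-dimensional. With the graded linear maps and the tensor product $(V\oo_IV')_{km}=\bigoplus_lV_{kl}\oo V'_{lm}$, they form a $C^*$-tensor category. Its unit has an orthonormal basis $(\be_k)_k$, where $\be_k$ has degree $(k,k)$. We put $v\oo v'=0$ if the two inner indices differ, and $(v_s)_s$ always denotes a homogeneous orthonormal basis.

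A \emph{fibre functor over $I$} on a rigid $C^*$-tensor category $\cC$ is a unitary tensor functor $F$ into this category. We say that $F$ is \emph{of finite type} if for all $k,l$, only finitely many $Y\in\Irr\cC$ satisfy $F(Y)_{kl}\neq0$.

Every semisimple left module $C^*$-category over $\cC$ with a countable set $I$ of irreducible objects gives a fibre functor
\begin{equation}\label{eq:module}
F(Y)_{kl}=\Hom(k,Y\oo l),\qquad \langle v,w\rangle1=v^*w,\qquad v\oo v'=(\iota_Y\oo v')v.
\end{equation}
For the module category $\cC$ itself, $F$ is of finite type.

We need the following form of the reconstruction theorem. It is due to Hayashi for finite $I$, and to De Commer and Timmermann in general.

\begin{theorem}[\cite{Ha}, \cite{DCT}]\label{thm:reconstruction}
For every fibre functor $F$ over $I$, the space
\begin{equation}\label{eq:PW}
A=\bigoplus_{Y\in\Irr\cC}\overline{F(Y)}\oo F(Y)
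\end{equation}
is an algebraic quantum groupoid over $I$. It contains elements $u^Y(v,w)$ for $Y\in\cC$ and $v,w\in F(Y)$, equal to $\bar v\oo w$ for $Y\in\Irr\cC$, such that the following holds for $v\in F(Y)_{kl}$ and $w\in F(Y)_{mn}$:
\begin{enumerate}
\item $u^Y(v,w)\in\lambda_k\rho_mA\lambda_l\rho_n$ and $u^1(\be_k,\be_m)=\lambda_k\rho_m$;
\item $u^{Y'}(v',F(f)w)=u^Y(F(f)^*v',w)$ for $f\in\Hom(Y,Y')$;
\item $u^Y(v,w)u^{Y'}(v',w')=u^{Y\oo Y'}(v\oo v',w\oo w')$;
\item $\Delta(u^Y(v,w))=\sum_su^Y(v,v_s)\oo u^Y(v_s,w)$;
\item for all $v',w'\in F(Y)$ and $j\in I$,
\begin{align*}
\sum_{v_s\in F(Y)_{\bullet j}}u^Y(v_s,w)^*u^Y(v_s,w')&=\langle w,w'\rangle\lambda_j\rho_n,\\
\sum_{v_s\in F(Y)_{j\bullet}}u^Y(v,v_s)u^Y(v',v_s)^*&=\langle v,v'\rangle\lambda_k\rho_j;
\end{align*}
\item $\phi(\lambda_k\rho_m)=1$, and $\phi$ vanishes on the summands with $Y\neq1$;
\item the counit $\eps(u^Y(v,w))=\langle v,w\rangle$ satisfies $\eps(a^*)=\overline{\eps(a)}$.
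\end{enumerate}
\end{theorem}

By (1) and (4), $p_i=\lambda_i\rho_i$ is a group-like projection at $i$. We choose $(X,c,\Lambda)$ as in Proposition \ref{prop:hotel}, put $J=[c]$, and call
\[
B=A^c/\Lambda
\]
the \emph{quantum group of $F$}.

The tensor power $A^c$ is again of the form above. Let $\cC^X$ be the restricted power of $\cC$, whose objects are the finite direct sums of objects $\boxtimes_xY_x$ with $Y_x=1$ for almost all $x$. It has a fibre functor over $J$,
\[
F^c(\boxtimes_xY_x)_{\chi\chi'}=\bigotimes_xF(Y_x)_{\chi(x)\chi'(x)},
\]
in which almost all factors equal $\C\be_{c(x)}$. The elements $\bigotimes_xu^{Y_x}(v_x,w_x)$ show, factor by factor, that \eqref{eq:PW} and (1)--(7) hold for $\cC^X$, $F^c$ and $A^c$. For $Y\in\cC^X$, $v,w\in F^c(Y)$ and $k,m\in J$, we put
\[
U^Y(v,w)=\pi(u^Y(v,w))\qquad\text{and}\qquad z_{km}=\pi(\lambda_k\rho_m).
\]

\subsection{Equivariant bundles}

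By Lemma \ref{lem:pi}, the $z_{km}$ are non-zero projections in $B$, and each row and each column of the matrix $(z_{km})$ consists of mutually orthogonal projections with sum $1$. Moreover,
\begin{equation}\label{eq:z}
\Delta_B(z_{km})=\sum_lz_{kl}\oo z_{lm},\qquad z_{gk,gm}=z_{km},\qquad\phi_B(z_{km})=1.
\end{equation}
So the quantum group $B$ acts properly and transitively on the set $J$, and $z_{cc}$ is a group-like projection. By the middle equation, any two of the $z_{km}$ are equal or orthogonal.

\begin{definition}
An \emph{equivariant bundle} on $J\times J$ is a space $V=\bigoplus_{k,l\in J}V_{kl}$ as in Subsection \ref{sub:fibre} with a sesquilinear map $U\colon V\times V\to B$ such that
\begin{enumerate}
\item $U(v,w)\in z_{km}Bz_{ln}$ for $v\in V_{kl}$ and $w\in V_{mn}$;
\item the matrix $(U(v_r,v_s))_{r,s}$ is unitary, and $\Delta_B(U(v,w))=\sum_sU(v,v_s)\oo U(v_s,w)$.
\end{enumerate}
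A \emph{morphism} is a graded linear map $T\colon V\to V'$ with $U'(v',Tw)=U(T^*v',w)$.
\end{definition}

By (1), the subspace $V\oo_JV'$ of $V\oo V'$ is invariant for the tensor product of the two corepresentations. Thus the equivariant bundles form a $C^*$-tensor category. For a locally compact group $G$ acting on $J=G/K$, with $K$ compact and open, this is the category of \cite{AV}. For quantum groups, see \cite{RV} and \cite{Ro}.

\begin{proposition}\label{prop:bundles}
The assignment $Y\mapsto(F^c(Y),U^Y)$ is a fully faithful unitary tensor functor from $\cC^X$ to the category of equivariant bundles on $J\times J$.
\end{proposition}

\begin{proof}
Condition (1) follows from Theorem \ref{thm:reconstruction} (1) and Lemma \ref{lem:pi} (2), and the formula for $\Delta_B$ follows from Theorem \ref{thm:reconstruction} (4).

In each product in Theorem \ref{thm:reconstruction} (5), the two factors meet in a common projection $\lambda_i$ or $\rho_i$, determined by $v_s$. So $\pi$ is multiplicative on these products. Summing over $j$, we see that $U^Y$ is unitary.

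Next,
\begin{equation}\label{eq:mult}
U^Y(v,w)U^{Y'}(v',w')=U^{Y\oo Y'}(v\oo v',w\oo w')
\end{equation}
whenever the inner indices of $v,v'$ agree or those of $w,w'$ agree. This follows from Theorem \ref{thm:reconstruction} (3) and Lemma \ref{lem:pi} (2). Together with Theorem \ref{thm:reconstruction} (2), it shows that we have a unitary tensor functor. It is faithful because the unit of $\cC^X$ is simple.

Finally, let $Y,Y'\in\Irr\cC^X$ and let $T\colon F^c(Y)\to F^c(Y')$ be a morphism. For $v'\in F^c(Y')_{kl}$, both $u^{Y'}(v',Tw)$ and $u^Y(T^*v',w)$ lie in $\lambda_kA^c$, where $\pi$ is injective. So they are equal. By \eqref{eq:PW}, $T$ vanishes if $Y\neq Y'$ and is a scalar if $Y=Y'$.
\end{proof}

\subsection{Amenability and coamenability}

\begin{proposition}\label{prop:amenable}
The quantum group $B$ of a fibre functor $F$ is amenable. If $F$ is of finite type, then $B$ is also coamenable.
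\end{proposition}

\begin{proof}
Put $\delta_g=z_{c,gc}$ for $g\in\Lambda$. By \eqref{eq:z}, these elements are orthonormal in $L^2(B)$ and satisfy $\Delta_B(\delta_g)=\sum_h\delta_h\oo\delta_{h^{-1}g}$. For a finite set $K\subset\Lambda$, let $\xi_K=|K|^{-1/2}\sum_{g\in K}\delta_g$. Then
\[
W^*(b\oo\xi_K)=b\oo\xi_{h^{-1}K}\qquad\text{for all } b\in\delta_hB.
\]
Along a left F{\o}lner sequence, $\|W^*(\eta\oo\xi_K)-\eta\oo\xi_K\|$ therefore tends to $0$ for every $\eta\in L^2(B)$. Since $\Delta_B(x)=W^*(1\oo x)W$, every cluster point of the vector states of the $\xi_K$ is an invariant mean.

Suppose now that $F$ is of finite type. Then each space $\lambda_k\rho_mA\lambda_l\rho_n$ is finite-dimensional. Hence every element of $A^c$ lies in a finite-dimensional $*$-subalgebra. Such a subalgebra acts faithfully on the GNS space $L^2(A^c)$ of $\phi$. So every $*$-representation of $A^c$ is contractive for the operator norm on $L^2(A^c)$.

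The space $L^2(A^c)$ is the orthogonal sum of the closures of the spaces $A^c\lambda_l$. For $a\in A^c\lambda_l$, we have
\[
\phi_B(\pi(a)^*\pi(a))=\sum_g\phi(a^*g(a))=\phi(a^*a),
\]
because $a^*g(a)\in\lambda_lA^c\lambda_{gl}$. Thus $\pi\colon A^c\lambda_l\to B$ is an isometric isomorphism of left $B$-modules. Consequently, an element $b\in B$ has the same norm $\|b\|$ on $L^2(A^c)$ as on $L^2(B)$.

By Theorem \ref{thm:reconstruction} (3) and (7), the matrices $\kappa(a)=(\eps(\lambda_ka\lambda_l))_{k,l}$ define a $*$-representation of $A^c$ on $\ell^2(J)$. By \eqref{eq:descend}, the counit of $B$ is given by $\eps_B(\pi(a))=\eps(a)$. Fix $b\in B$ and put $f(g)=\eps(\lambda_cb\lambda_{gc})$. This function has finite support and sum $\eps_B(b)$. For finite $K\subset\Lambda$, let $e_K=\sum_{g,h\in K}\lambda_{gc}\rho_{hc}\in A^c$. Then $\kappa(e_Kbe_K)$ is the matrix $(f(g^{-1}h))_{g,h\in K}$, and so
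\[
\Big|\frac1{|K|}\sum_{g,h\in K}f(g^{-1}h)\Big|\le\|\kappa(e_Kbe_K)\|\le\|e_Kbe_K\|\le\|b\|.
\]
Along a right F{\o}lner sequence, the left hand side tends to $|\eps_B(b)|$.
\end{proof}

\begin{theorem}\label{thm:categories}
For every rigid $C^*$-tensor category $\cC$, there is an amenable and coamenable algebraic quantum group, acting properly and transitively on a countable set $J$, such that $\cC$ is unitarily equivalent to a full tensor subcategory of the category of equivariant bundles on $J\times J$.
\end{theorem}

\begin{proof}
Take the fibre functor \eqref{eq:module} of the module category $\cC$, embed $\cC$ as one factor into $\cC^X$, and apply Propositions \ref{prop:bundles} and \ref{prop:amenable}.
\end{proof}

\section{Indices and subfactors}\label{sec:subfactors}

We first determine what becomes of Lagrange's theorem for algebraic quantum groups. Then we show that the subfactors themselves, and not only their categories, come from quantum groups.

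\subsection{Indices of compact open subgroups}

If $q\le p$ are the characteristic functions of two compact open subgroups of a group, then $\phi(p)/\phi(q)$ is the index of one in the other.

\begin{theorem}\label{thm:index}
For a real number $t$, the following conditions are equivalent:
\begin{enumerate}
\item $t\in\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty)$;
\item $t=\phi(p)/\phi(q)$ for group-like projections $q\le p$ in an amenable and coamenable algebraic quantum group;
\item $t=\phi(p)/\phi(q)$ for group-like projections $q\le p$ in some algebraic quantum group.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (2) implies (3).

(1)$\Rightarrow$(2). By \cite{Jo} and \cite{Po}, there is an irreducible subfactor of index $t$. It yields a $Q$-system $(\Theta,\mu,\eta)$ in a rigid $C^*$-tensor category $\cC$. This is a $C^*$-Frobenius algebra whose unit $\eta$ is an isometry spanning $\Hom(1,\Theta)$, and whose multiplication satisfies $\mu\mu^*=t$.

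Let $F$ be the fibre functor \eqref{eq:module} of the category of unitary right $\Theta$-modules $(k,\mu_k)$ in $\cC$, and let $A$ be its quantum groupoid. Then $F$ is of finite type, and $o=\Theta$ is an irreducible module. Put
\[
y_k=t^{-1/2}\mu_k^*\in F(k)_{ko},\qquad y=y_o,\qquad q_0=u^\Theta(y,y)\in\lambda_o\rho_oA\lambda_o\rho_o.
\]
Note that $y$ is a unit vector, so that $\eps(q_0)=1$.

An element $w\in F(Y)_{ko}$ is a module map $k\to Y\oo\Theta$. Since $w^*$ is a module map as well, $(\iota\oo\mu^*)w=(w\oo\iota)\mu_k^*$, that is, $w\oo y=F(w)y_k$. For $w'\in F(Y)_{mo}$, Theorem \ref{thm:reconstruction} (2) and (3) now give
\[
u^Y(w,w')\,q_0=u^{Y\oo\Theta}(F(w)y_k,F(w')y_m)=u^k(y_k,F(w^*w')y_m).
\]
The module map $w^*w'$ vanishes if $k\neq m$, and equals $\langle w,w'\rangle$ if $k=m$. Therefore
\[
u^Y(w,w')\,q_0=\langle w,w'\rangle q_0\qquad\text{whenever $w$ or $w'$ lies in } F(Y)_{oo}.
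\]
In particular, $q_0^*q_0=\eps(q_0^*)q_0=q_0$, so that $q_0$ is a projection. Moreover,
\[
\Delta(q_0)(1\oo q_0)=\sum_su^\Theta(y,v_s)\oo\langle v_s,y\rangle q_0=q_0\oo q_0,
\]
and likewise $\Delta(q_0)(q_0\oo1)=q_0\oo q_0$. Thus $q_0\le p_o$ is group-like at $o$. By Theorem \ref{thm:reconstruction} (6),
$\phi(q_0)=|\langle F(\eta)\be_o,y\rangle|^2=t^{-1}$.

Choose $x_0\in X$ with $c(x_0)=o$. By Proposition \ref{prop:quotient},
\[
p=\pi\Big(\bigotimes_xp_{c(x)}\Big)\qquad\text{and}\qquad q=\pi\Big(q_0\oo\bigotimes_{x\neq x_0}p_{c(x)}\Big)
\]
are group-like projections in the quantum group $B$ of $F$, with $q\le p$, $\phi_B(p)=1$ and $\phi_B(q)=t^{-1}$. By Proposition \ref{prop:amenable}, $B$ is amenable and coamenable.

(3)$\Rightarrow$(1). We construct Jones projections. Let $r\le r'$ range over $\{q,p\}$. By \cite[Section 1]{LVD}, $r$ is fixed by the antipode and by the modular automorphisms, and the modular element $\delta$ satisfies $r\delta=r$. Hence $\omega_r=\phi(r\,\cdot\,r)/\phi(r)$ is a normal state with support $r$, the same formula holds with $\psi$ in place of $\phi$, and
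\[
\omega_p(q\,\cdot\,)=\omega_p(\,\cdot\,q)=t^{-1}\omega_q.
\]
We have $\Delta(r')(1\oo r)=r'\oo r$ and $\Delta(r')(r\oo1)=r\oo r'$. Right invariance of $\psi$ gives $(\omega_{r'}\oo\omega_r)\Delta=\omega_{r'}$. Strong invariance of $\phi$ gives
\[
S\big((\iota\oo\phi)(\Delta(q)(1\oo p))\big)=(\iota\oo\phi)((1\oo q)\Delta(p))=\phi(q)p.
\]
This proves the first of the following equations, and the second follows on applying $S$:
\begin{equation}\label{eq:slice}
(\iota\oo\omega_p)\Delta(q)=t^{-1}p=(\omega_p\oo\iota)\Delta(q).
\end{equation}

Let $V$ be the right multiplicative unitary. It satisfies $\Delta(x)=V(x\oo1)V^*$, and its first leg commutes with the second leg of $W$ \cite{KV}. On $L^2(B)^{\oo n}$, with an auxiliary leg $0$, consider the unitary corepresentations $Z_k=V_{k0}W_{0,k+1}$ for $1\le k<n$. They satisfy
\begin{equation}\label{eq:Z}
Z_kx_k=\Delta(x)_{k0}Z_k\qquad\text{and}\qquad x_{k+1}Z_k=Z_k\Delta(x)_{0,k+1}.
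\end{equation}
Let $E_k(r)$ be the slice of $Z_k$ by $\omega_r$ in the leg $0$. These are contractions with $E_k(r')E_k(r)=E_k(r')$, hence projections. They all commute with each other, and $E_k(r)$ commutes with $x_j$ for $j\neq k,k+1$.

Let $j\in\{k,k+1\}$. Slicing \eqref{eq:Z}, we find that $E_k(r)$ commutes with $r'_j$ and that
\[
q_jE_k(p)q_j=t^{-1}q_jE_k(q).
\]
Next, $E_k(p)$ annihilates the slices by $\omega_p$ of $(Z_k-1)^*(Z_k-1)$ and of $(Z_k-1)(Z_k-1)^*$. As $\omega_p$ has support $p$, multiplication by $Z_k$ on either side fixes $E_k(p)p_0$. Together with \eqref{eq:slice} and \eqref{eq:Z}, this gives
\[
E_k(p)q_jE_k(p)=t^{-1}p_jE_k(p).
\]

The projection $\Pi=\prod_jp_j\prod_kE_k(q)$ commutes with all $q_j$ and all $E_k(p)$. So the projections $f_{2k-1}=q_k\Pi$ and $f_{2k}=E_k(p)\Pi$ satisfy
\[
f_if_{i\pm1}f_i=t^{-1}f_i\qquad\text{and}\qquad f_if_j=f_jf_i\quad\text{for } |i-j|\ge2.
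\]
The vector $q\oo q$ is fixed by $V$ and by $W$. Hence $q^{\oo n}$ is fixed by $f_1$, and no $f_i$ vanishes. By Wenzl's theorem \cite{We}, such sequences of arbitrary length exist only if $t$ is as in (1).
\end{proof}

\subsection{Subfactors}

An inclusion of $\mathrm{II}_1$ factors $N\subset M$ is \emph{quasi-regular} if $L^2(M)$ is a direct sum of $N$-bimodules of finite left and right dimension \cite{PSV}. This holds for all inclusions of finite index.

An action $\alpha\colon\cS\to L^\infty(B)\,\bar\oo\,\cS$ is \emph{minimal} if its slices generate $L^\infty(B)$ and the fixed point algebra $\cS^\alpha$ has trivial relative commutant. It is \emph{integrable} if the operator-valued weight $(\psi\oo\iota)\alpha$ is semifinite. For a minimal integrable action, $\cS^\alpha\subset\cS$ is an irreducible regular inclusion of depth two \cite[Sections 5 and 6]{Va}.

\begin{theorem}\label{thm:subfactors}
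Let $N\subset M$ be an irreducible quasi-regular inclusion of $\mathrm{II}_1$ factors. There exist an amenable algebraic quantum group $B$, a minimal integrable action $\alpha$ of $B$ on a factor $\cS$, and factors
\[
\cS^\alpha\subset\cP\subset\cQ\subset\cS
\]
such that $\cS^\alpha$ is of type $\mathrm{II}_1$ and, for a separable Hilbert space $H$,
\[
(\cP\subset\cQ)\cong(N\subset M)\,\bar\oo\,N^{\bar\oo\infty}\,\bar\oo\,\mathcal B(H).
\]
If $N\subset M$ has finite index, then $B$ is coamenable. If $M$ is hyperfinite, then $\cS$ is injective and $\cS^\alpha$ is hyperfinite.
\end{theorem}

We prepare the proof in three lemmas.

Let $\cC$ be the rigid $C^*$-tensor category generated by the irreducible $N$-subbimodules of $L^2(M)$. For $Y\in\cC$, the $N$-$M$-bimodule $Y\oo_NL^2(M)$ has finite right dimension. It is a finite sum of irreducible bimodules, because the multiplicities in $L^2(M)$ are finite \cite[Section 2]{PSV}. Let $(H_k)_{k\in I}$ represent the irreducible bimodules that occur, with $H_o=L^2(M)$. Let $F(Y)_{kl}=\Hom(H_k,Y\oo_NH_l)$ be the fibre functor \eqref{eq:module}, and $B$ its quantum group.

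Let $\cL$ be the factor of all right $M$-linear operators on $\bigoplus_kH_k$. It contains $N$ and the projections $e_k$ onto the $H_k$, and $e_o\cL e_o=M$. Denote by $\tr_k$ the normalised trace on $e_k\cL e_k$, and put $\omega=\sum_k\tr_k(e_k\,\cdot\,e_k)$. For a bounded vector $\xi\in Y$ and $v\in F(Y)_{kl}$, define
\[
T(\xi,v)=L_\xi^*v\in e_l\cL e_k,\qquad\text{where } L_\xi\colon H_l\to Y\oo_NH_l,\quad\zeta\mapsto\xi\oo\zeta.
\]
It follows directly from the definitions that
\begin{equation}\label{eq:T}
T(\xi',v')T(\xi,v)=T(\xi\oo\xi',v\oo v')\qquad\text{and}\qquad T(\xi,F(f)v)=T(f^*\xi,v).
\end{equation}

\begin{lemma}\label{lem:L2}
The maps $T(\xi,v)\mapsto\dim(Y_N)^{-1/2}\,\bar\xi\oo v$ define a unitary isomorphism of $N$-bimodules from $L^2(\cL,\omega)$ onto the completion of $\bigoplus_{Y\in\Irr\cC}\bar Y\oo F(Y)$. The operators $T(\xi,v)$ generate $\cL$.
\end{lemma}

\begin{proof}
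Let $Y,Y'\in\Irr\cC$, $v\in F(Y)_{kl}$ and $v'\in F(Y')_{kl}$. The functional $a\mapsto\tr_k(v^*(a\oo1)v')$ on the right $N$-linear maps $Y'\to Y$ is normal and $N$-central. Its density with respect to the trace $\Tr_N$ is therefore a bimodule map. So the functional vanishes if $Y\neq Y'$, and equals $\langle v,v'\rangle\dim(Y_N)^{-1}\Tr_N$ if $Y=Y'$. Taking $a=L_\xi L_{\xi'}^*$, we see that the map is isometric. Clearly, it is $N$-bilinear.

The $N$-bimodule $L^2(e_l\cL e_k)\cong H_l\oo_M\bar H_k$ is contained in $Y_1\oo_NL^2(M)\oo_NY_2$ for some $Y_1,Y_2\in\cC$. Hence it is a direct sum of objects of $\cC$. By Frobenius reciprocity, the multiplicity of $\bar Y$ is the dimension of the space of $N$-central vectors in $Y\oo_NH_l\oo_M\bar H_k$. This space is the $L^2$-closure of $\Hom(H_k,Y\oo_NH_l)=F(Y)_{kl}$, which is finite-dimensional. So the $T(\xi,v)$ span an $L^2$-dense subspace of each $e_l\cL e_k$, and both assertions follow.
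\end{proof}

We pass to the tensor power. Let $\cK$ be the infinite tensor product, over $x\in X$, of the spaces $L^2(\cL,\omega)$ with respect to the unit vectors $e_{c(x)}$. Let $\cL^c$ be the factor generated on $\cK$ by the copies of $\cL$. It contains the tracial tensor power $N^X$ of $N$. For $k\in J$, it also contains the projection $e_k=\bigotimes_xe_{k(x)}$, and these projections generate a copy of $\ell^\infty(J)$. The same tensor defines a unit vector $\Omega_k\in\cK$, which is $N^X$-central and induces the trace on the $\mathrm{II}_1$ factor $e_k\cL^ce_k$.

Taking tensor products, we obtain operators $T(\xi,v)$ for $Y\in\cC^X$ and $v\in F^c(Y)$. They satisfy \eqref{eq:T} and generate $\cL^c$. By Lemma \ref{lem:L2},
\[
\cK=\bigoplus_{Y\in\Irr\cC^X}\cK_Y,\qquad\text{where $\cK_Y$ is the completion of } \bar Y\oo F^c(Y).
\]
The closure of $\cL^c\Omega_l$ meets $\cK_1$ in the closure of $N^X\Omega_l$, and $\Omega_l$ is separating for $\cL^ce_l$. Hence, for $a\in\cL^c$,
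\begin{equation}\label{eq:criterion}
a\Omega_l\in\cK_1\text{ for all } l\in J\quad\Longrightarrow\quad a\in N^X\,\bar\oo\,\ell^\infty(J).
\end{equation}
The group $\Lambda$ acts on $\cK$ by permuting the factors, and this action normalises $\cL^c$ and $N^X$. Put
\[
\cR=N^X\rtimes\Lambda\ \subset\ \cS=\cL^c\rtimes\Lambda,
\]
and denote the canonical unitaries by $u_g$.

\begin{lemma}\label{lem:irreducible}
We have $\cR'\cap\cS=\C1$.
\end{lemma}

\begin{proof}
Let $a\in\cR'\cap\cS$ have the Fourier coefficients $a_g\in\cL^c$. Each vector $\zeta=a_g\Omega_l$ satisfies $n\zeta=\zeta\,g(n)$ for all $n\in N^X$.

If $g\neq e$, choose $x\in X$ with $gx\neq x$. The left action of the $x$-th copy of $N$ and the right action of the $gx$-th copy take place on different tensor factors of $\cK$. They form a multiple of the coarse bimodule, which has no non-zero central vector. Hence $a_g=0$.

For $g=e$, the vector $\zeta$ is central and therefore lies in $\cK_1$. By \eqref{eq:criterion}, and since $N^X$ is a factor, $a=a_e$ lies in $\ell^\infty(J)$. As $a$ commutes with the $u_g$ and $\Lambda$ acts transitively on $J$, it is a scalar.
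\end{proof}

\begin{lemma}\label{lem:action}
There is a minimal integrable action $\alpha$ of $B$ on $\cS$ with $\cS^\alpha=\cR$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bundles}, the matrices $U^Y$ define a unitary corepresentation $U\in L^\infty(B)\,\bar\oo\,\mathcal B(\cK)$ that acts trivially on the spaces $\bar Y$. We regard the operators $T(\xi,v)$ also as vectors in $\cK$. Then
\[
U^*(\eta\oo T(\xi,v))=\sum_sU^Y(v,v_s)^*\eta\oo T(\xi,v_s)\qquad\text{for } \eta\in L^2(B).
\]
This holds by definition for irreducible $Y$, and then for all $Y$ by \eqref{eq:T} and Theorem \ref{thm:reconstruction} (2). Put $\alpha(a)=U^*(1\oo a)U$ for $a\in\cL^c$. We claim that
\begin{equation}\label{eq:alpha}
(1\oo e_n)\,\alpha(T(\xi',v'))=\sum_{v'_r\in F^c(Y')_{\bullet n}}U^{Y'}(v',v'_r)^*\oo T(\xi',v'_r)
\end{equation}
for all $n\in J$. The sum is finite. To prove the claim, apply both sides to the vector $U^*(\eta\oo T(\xi,v))$. By \eqref{eq:T} and \eqref{eq:mult}, each side gives
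\[
\sum_{r,s}U^{Y\oo Y'}(v\oo v',v_s\oo v'_r)^*\eta\oo T(\xi\oo\xi',v_s\oo v'_r).
\]

By \eqref{eq:alpha}, $\alpha$ maps $\cL^c$ into $L^\infty(B)\,\bar\oo\,\cL^c$, and its slices generate $L^\infty(B)$. It is an action because $U$ is a corepresentation. Since $\pi\circ g=\pi$, the permutations in $\Lambda$ commute with $U$. So $\alpha$ extends to an action on $\cS$ that fixes the $u_g$. It also fixes $N^X$, which acts on the spaces $\bar Y$ only. Thus $\cR\subset\cS^\alpha$, and $\alpha$ is minimal by Lemma \ref{lem:irreducible}.

By \eqref{eq:alpha}, $\alpha(e_k)=\sum_mz_{km}\oo e_m$. Right invariance of $\psi$ and \eqref{eq:z} show that $\psi(z_{km})$ does not depend on $m$. So $(\psi\oo\iota)\alpha(e_k)$ is a finite scalar. Since $\sum_ke_k=1$, the action is integrable.

It remains to show that $\cS^\alpha\subset\cR$. The Fourier coefficients of a fixed element are fixed, so it suffices to consider $a\in\cL^c$ that commutes with $U$. Let $Y\neq1$ be irreducible. Compress $a$ to a map $\cK_1\to\cK_Y$, and slice it with vectors in $L^2(N^X)$ and $\bar Y$. We obtain a bounded operator $D$ that intertwines $U^1$ and $U^Y$. Fix $j\in J$ and a non-zero $v\in F^c(Y)_{kl}$, and let $w$ be the component of $D\be_j$ in $F^c(Y)_{mn}$. Then
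\[
U^Y(v,w)=z_{km}\,U^Y(v,D\be_j)\,z_{ln}=z_{km}\,U^1(D^*v,\be_j)\,z_{ln}\in\C z_{km}.
\]
As $\pi$ is injective on $\lambda_kA^c$, we get $u^Y(v,w)\in\C\lambda_k\rho_m$, and $w=0$ by \eqref{eq:PW}. Hence $D=0$, and $a$ preserves $\cK_1$. By \eqref{eq:criterion}, $a=\sum_kn_ke_k$ with $n_k\in N^X$. The equation $\alpha(a)=1\oo a$ now reads
\[
\sum_{k,m}z_{km}\oo(n_k-n_m)e_m=0.
\]
Since no $z_{km}$ vanishes, all $n_k$ are equal, and $a\in N^X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subfactors}]
Take $B$, $\cS$ and $\alpha$ as above. By Lemmas \ref{lem:irreducible} and \ref{lem:action}, $\cS$ is a factor and $\cS^\alpha=N^X\rtimes\Lambda$ is a factor of type $\mathrm{II}_1$.

Let $\cP$ be generated by $\cR$ and $\ell^\infty(J)$. Since $\Lambda$ acts simply transitively on $J$, the elements $u_ge_cu_h^*$ form a full system of matrix units in $\cP$, and $e_c\cP e_c=N^Xe_c$. They identify $\cP\subset\cS$ with
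\[
N^X\,\bar\oo\,\mathcal B(\ell^2\Lambda)\ \subset\ e_c\cS e_c\,\bar\oo\,\mathcal B(\ell^2\Lambda).
\]
The corner $e_c\cS e_c$ contains the tracial tensor product of the factors $e_{c(x)}\cL e_{c(x)}$. Choose $x_0\in X$ with $c(x_0)=o$. The factor at $x_0$ is $M$, and so we can take
\[
\cQ=M\,\bar\oo\,N^{X\setminus\{x_0\}}\,\bar\oo\,\mathcal B(\ell^2\Lambda).
\]

By Proposition \ref{prop:amenable}, $B$ is amenable. If the index is finite, then each $H_l\oo_M\bar H_k$ lies in $\cC$. So $F$ is of finite type, and $B$ is coamenable. If $M$ is hyperfinite, then $N^X$ and $\cL^c$ are injective, and so are their crossed products by the amenable group $\Lambda$. By Connes' theorem \cite{Co}, $\cS^\alpha$ is then hyperfinite.
\end{proof}

\end{document}
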